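\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\gd}{\gamma d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title{Homotopy invariance of the $\Gamma$-dimension:\\ linear groups and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
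\maketitle

\begin{abstract}
We prove that two homotopy equivalent compact Kähler manifolds have the same $\Gamma$-dimension if their fundamental group is linear over $\CC$, or is an extension of such a group by a solvable group. For an arbitrary fundamental group, the same holds as soon as one complex representation has $\Gamma$-dimension at least $\gd(X)-1$ or at least $\dim X-2$. In dimension 3 this covers every fundamental group with an infinite complex linear quotient. It also turns Claudon's theorem on deformations of threefolds not of general type into a statement about homotopy types.
\end{abstract}

\section*{Introduction}

Shafarevich asked whether the universal cover of a projective manifold is holomorphically convex. The answer is positive, even for compact Kähler manifolds, when the fundamental group is linear over $\CC$ \cite{Ey04,EKPR,CCE}. Counterexamples to the general statement have recently been announced \cite{OAI}. What exists in all cases is a meromorphic substitute for the Remmert reduction.

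\begin{theo}[\cite{Ca94}; \cite{K93} in the projective case]
Let $X$ be a compact Kähler manifold and $K$ a normal subgroup of $\Gamma=\pi_1(X)$. There is an almost holomorphic fibration $\gamma_K:X\dashrightarrow\Gamma_K(X)$ with the following property. An irreducible subvariety through a very general point is contracted by $\gamma_K$ if and only if the fundamental group of its normalization has finite image in $\Gamma/K$.
\end{theo}

\begin{defi}
We put $\gd(X,K)=\dim\Gamma_K(X)$, and $\gd(X,\lambda)=\gd(X,\ker\lambda)$ for a homomorphism $\lambda$ defined on $\Gamma$. The $\Gamma$-dimension of $X$ is $\gd(X)=\gd(X,\{1\})$.
\end{defi}

These numbers are unchanged by modifications and finite étale covers. Following \cite[18.4]{K95} and \cite{OKR}, Claudon conjectured in \cite{Cl10} that $\gd$ is constant in Kähler families, and he proved this for families of threefolds which are not of general type. Deng, Mese and Wang \cite{DMW} proved constancy in any dimension when $\Gamma$ has an almost faithful reductive representation which is rigid and integral. They also proved lower semicontinuity in projective families when $\Gamma$ is linear.

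For surfaces much more is true: by a theorem of Siu \cite{Siu}, $\gd$ depends only on $\Gamma$. This fails from dimension 3 on \cite[\S1.3]{Cl10}, which leads to the following question.

\begin{question}
Is $\gd(X)$ determined by the homotopy type of $X$?
\end{question}

The survey \cite{Deng} records this as open in dimension at least 3, already for homeomorphisms and for the condition $\gd(X)=\dim X$. Our main result is the following. Manifolds are connected unless they arise as coverings, and representations are finite dimensional and complex.

\begin{theo}\label{main}
Let $X$ and $X'$ be homotopy equivalent compact Kähler manifolds with fundamental group $\Gamma$, and let $\lambda$ be any representation of $\Gamma$. Then $\gd(X)=\gd(X')$ in each of the following cases:
\begin{enumerate}
\item $\gd(X,\lambda)\geq\gd(X)-1$;
\item $\gd(X,\lambda)\geq\dim X-2$;
\item every infinite finitely generated subgroup of $\ker\lambda$ has a subgroup of finite index which maps onto $\ZZ$.
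\end{enumerate}
In particular, $\gd$ is constant in any connected smooth family of compact Kähler manifolds with one fibre satisfying one of these conditions.
\end{theo}

The representation $\lambda$ need not be faithful, reductive, discrete or integral. For $\dim X=2$ and $\lambda$ trivial, we recover the homotopy invariance for surfaces.

\begin{cor}\label{linear}
In every dimension, $\gd$ is a homotopy invariant of compact Kähler manifolds whose fundamental group has a representation with trivial, or more generally virtually solvable, kernel.
\end{cor}

\begin{cor}\label{three}
Two homotopy equivalent compact Kähler threefolds have the same $\Gamma$-dimension if their fundamental group has a representation with infinite image. The same holds, for any fundamental group, if neither threefold is of general type.
\end{cor}

The second assertion contains the main theorem of \cite{Cl10}. We do not answer the Question in full. In dimension 3, the case left open is that of a threefold of general type with $\gd=3$ all of whose representations have finite image.

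The paper has three sections. The first proves a vanishing theorem of Andreotti--Frankel type \cite{AF} on the diagonal quotient of a product of two coverings, and uses it to compare the bases and fibres of two fibrations. The second shows that this theorem applies to the Shafarevich morphism of a sufficiently large semisimple representation. The third studies the fibres of that morphism, where the group is no longer linear, and ends with the proof of Theorem \ref{main}. The use of the squared distance composed with a pluriharmonic map is familiar from work on the Shafarevich conjecture, notably \cite{Ey04}. Other borrowed ideas are indicated where they occur.

\section{Comparison of two fibrations}

\subsection{A vanishing theorem}

Let $G$ be a countable group. A \emph{space over $G$} is a space $S$ with a principal $G$-covering $\hat S\to S$, possibly disconnected. For connected $S$ this amounts to a homomorphism $\pi_1(S)\to G$ up to conjugation. For two such spaces we put
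$$S*_GS'=(\hat S\times\hat S')/G.$$
This is a covering of $S\times S'$. We write $\MM=\GL_r(\CC)/U(r)$, a complete simply connected manifold of nonpositive curvature. For a semipositive $(1,1)$-form $\varpi$ and a real tangent vector $v$, we write $|v|^2_\varpi=\varpi(v,Jv)$.

\begin{defi}
A representation $\rho:G\to\GL_r(\CC)$ is \emph{immersive} on a compact complex space $S$ over $G$ if every irreducible subvariety of $S$ has a Kähler desingularization $T$ carrying
\begin{itemize}
\item a $\rho$-equivariant pluriharmonic map $u:\hat T\to\MM$,
\item a closed semipositive $(1,1)$-form $\varpi$, positive at some point,
\end{itemize}
such that $|v|_\varpi\leq|du(v)|\leq A|v|_\varpi$ for some constant $A$ and all real tangent vectors $v$.
\end{defi}

A sheaf $\mathcal F$ of real vector spaces on $S*_GS'$ is \emph{stratified} if there are analytic stratifications of $S$ and $S'$ such that $\mathcal F$ is locally constant, of any rank, over each product of strata. We let $\dim\mathcal F$ be the largest complex dimension of a product of strata over which $\mathcal F$ is not zero.

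\begin{theo}\label{vanishing}
Suppose that $\rho$ is immersive on both $S$ and $S'$. Then $H^m(S*_GS',\mathcal F)=0$ for every stratified sheaf $\mathcal F$ and every $m>\dim\mathcal F$.
\end{theo}

The space $S*_GS'$ need not be Stein: for $S=S'$ it contains the diagonal. The next lemma takes the place of strict plurisubharmonicity. It tolerates a fixed error, and this is why we need no discreteness assumption on $\rho$. A real quadratic form $q$ is \emph{anti-invariant} if $q(Jv)=-q(v)$.

\begin{lem}\label{algebra}
Given $n$ and $A$, there is $\eps>0$ with the following property. Let $V,V'$ be Hermitian spaces whose complex dimensions add up to $n$. Suppose that each has a real norm $\|\cdot\|$ with $|\cdot|\leq\|\cdot\|\leq A|\cdot|$, and let $q,q'$ be anti-invariant forms on $V,V'$. Then
$$h(v,w)=(\|v\|-\|w\|)^2+q(v)+q'(w)-\eps(|v|^2+|w|^2)$$
is positive on the nonzero vectors of a real subspace of $V\oplus V'$ of dimension at least $n$.
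\end{lem}

\begin{proof}
Put $B=6A^2+2$ and $\eps=B^{-n}/6$. The eigenvalues of $q$ and $q'$ form $n$ pairs $\pm\mu$. So there is $t\in\{\eps,B\eps,\dots,B^n\eps\}$ such that no eigenvalue lies in $(t,Bt]$.

Let $V_0\subset V$ be the sum of the eigenspaces with eigenvalue in $[-t,t]$, and $V_+$ the sum of those with eigenvalue $>Bt$. Define $V_0'$ and $V'_+$ in the same way. By symmetry we may assume $\dim V_0\geq\dim V_0'$. Then $V_0\oplus V_+\oplus V'_+$ has real dimension at least $n$.

Take $v=v_0+v_+\in V_0\oplus V_+$ and $w\in V'_+$. We have
$$|v_0|^2\leq\|v\|^2\leq2(\|v\|-\|w\|)^2+2A^2|w|^2.$$
Since $6t\leq1$, this gives $(\|v\|-\|w\|)^2\geq3t|v_0|^2-6tA^2|w|^2$. Since $\eps\leq t$, the other terms of $h$ add up to at least $-2t|v_0|^2+(B-1)t(|v_+|^2+|w|^2)$. Hence $h(v,w)\geq t(|v|^2+|w|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
\emph{Reduction to one stratum.} Let $T$ and $\varpi$ be as in the definition. The class of $\varpi$ is nef and has positive volume, so it contains a Kähler current with analytic singularities \cite{DP}. After a further modification of $T$ there are therefore a Kähler form $\omega$, a simple normal crossing divisor $D=\sum D_j$ and a smooth function $\varphi$ on $U=T\setminus D$ with
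$$\varpi+dd^c\varphi=\omega\ \text{ on }U,\qquad\varphi=\sum a_j\log|s_{D_j}|^2+(\text{smooth on }T),\quad a_j>0.$$
Here $dd^c$ is normalized so that $dd^c\varphi(v,Jv)$ is the $J$-invariant part of $\Hess\varphi(v)$. The Kähler condition is open, so we can arrange that $D$ contains the preimage of any given proper analytic subset. In particular we may assume that $\varpi>0$ on $U$, and that $U$ maps isomorphically onto a Zariski open subset of the subvariety, contained in one stratum.

By Noetherian induction, $S$ and $S'$ have finite filtrations by closed analytic subsets whose successive differences are of this form. Thus $\mathcal F$ is an iterated extension of sheaves $j_!L$, with $L$ a local system on some $U*_GU'$. Its cohomology can be computed on $W=T*_GT'$, which is proper over $S*_GS'$. We must show that $H^m(W,j_!L)=0$ for $m>n=\dim T+\dim T'$. We treat each connected component of $W$ separately, with the metric $\omega+\omega'$.

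\medskip
\emph{The Morse function.} The function $\psi(x,y)=\frac12\operatorname{dist}(u(x),u'(y))^2$ is well defined and smooth on $W$. By the second variation formula, the Hessian of $\frac12\operatorname{dist}^2$ on $\MM\times\MM$ in the direction $(\xi,\xi')$ is at least
$$\int_0^1|\nabla Y|^2\geq(|\xi|-|\xi'|)^2,$$
where $Y$ is the Jacobi field with end values $\xi$ and $\xi'$. The chain rule for $\Hess\psi(v,w)$ adds a linear function of $\nabla du(v,v)$ and a linear function of $\nabla du'(w,w)$. These are anti-invariant forms in $v$ and in $w$, because $u$ and $u'$ are pluriharmonic.

As $W$ covers a compact manifold, it has a smooth proper function $\beta\geq0$ with bounded gradient and Hessian. Take $\eps$ from Lemma \ref{algebra}, and rescale $\beta$ so that its Hessian has norm at most $\eps$. Put
$$g=\psi+\beta,\qquad\Phi=\varphi+\varphi',\qquad f=g+\eps\Phi.$$
At every point of $U*_GU'$ we obtain
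$$\Hess f(v,w)\geq(|du(v)|-|du'(w)|)^2+q(v)+q'(w)-\eps(|v|_\varpi^2+|w|^2_{\varpi'})$$
with $q$ and $q'$ anti-invariant. By the lemma, $\Hess f$ has at least $n$ positive eigenvalues everywhere.

\medskip
\emph{The boundary.} The maps $u$ and $u'$ are Lipschitz, so $|dg|\leq C(1+\sqrt g)$. The local form of $\Phi$ gives $|d\Phi|\geq ce^{-\alpha\Phi}$ for $\Phi\ll0$, with $c,\alpha>0$. For large $M$ put
$$\Omega=\{\eps\Phi+g/2\geq-M\}\subset U*_GU'.$$
Where $\eps\Phi+g/2\leq-M$, we have $\eps\Phi\leq-M$ and $g\leq2\eps|\Phi|$. If $M$ is large enough, it follows that $|dg|<\eps|d\Phi|/4$ there. So $\partial\Omega$ is smooth, and both $-\nabla f$ and $-\nabla\Phi$ point out of $\Omega$ along it.

The flow of $-\nabla\Phi/|\nabla\Phi|^2$ identifies the complement of the interior of $\Omega$ in $U*_GU'$ with $\partial\Omega\times[0,\infty)$. Its speed decays exponentially and uniformly, so it extends to a proper map $\partial\Omega\times[0,\infty]\to W$ which sends $\partial\Omega\times\{\infty\}$ onto the boundary divisor. Since $H_c^*([0,\infty))=0$, the sheaf $j_!L$ has no cohomology on the image of this map. Therefore
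$$H^m(W,j_!L)=H^m(\Omega,\partial\Omega;L).$$

On $\Omega$ we have $f\geq g/2-M$, and $\Omega$ is closed in $W$. So $f$ is proper and bounded below on $\Omega$. A small perturbation in the fine $C^2$ topology makes it a Morse function with all indices at most $n$. As $-\nabla f$ points outward, $\Omega$ is obtained from $\partial\Omega$, up to homotopy, by attaching cells of dimension at most $n$. The theorem follows.
\end{proof}

\subsection{Passing to the fibres}

A homotopy equivalence has no reason to respect fibrations. We replace it by a weaker relation which passes to the fibres.

\begin{defi}
Let $F$ and $F'$ be compact complex manifolds over a group $\Gamma$. We write $F'\preceq F$ if the generator of $H^{2\dim F'}(F',\RR)$ has nonzero pull-back to $F*_\Gamma F'$. We say that $F$ and $F'$ are \emph{linked} if $F'\preceq F$ and $F\preceq F'$.
\end{defi}

A continuous map $F'\to F$ over $\Gamma$ gives a section of $F*_\Gamma F'\to F'$. So homotopy equivalent manifolds are linked over their fundamental group.

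\begin{lem}\label{formal}
\begin{enumerate}
\item The relation $F'\preceq F$ is unaffected by finite étale covers of $F$ or $F'$.
\item Suppose that $\pi_1(F)$ and $\pi_1(F')$ map into a normal subgroup $\Lambda$ of $\Gamma$. Then $F'\preceq F$ over $\Gamma$ if and only if this holds over $\Lambda$ after conjugating $\pi_1(F')\to\Lambda$ by some element of $\Gamma$.
\item If $F'\preceq F$ and the images $N,N'$ of $\pi_1(F),\pi_1(F')$ are normal in $\Gamma$, then $N\cap N'$ has finite index in $N'$.
\item If $F'\preceq F$ and $V$ is a $\QQ\Gamma$-module, a class in $H^*(\Gamma,V)$ which vanishes on $F$ also vanishes on $F'$.
\end{enumerate}
\end{lem}

\begin{proof}
Finite coverings are injective on real cohomology, which gives (1). For (2), $F*_\Gamma F'$ is the disjoint union, indexed by $\Gamma/\Lambda$, of the spaces $F*_\Lambda F'$ formed with the conjugated homomorphisms.

In (3), each component of $F*_\Gamma F'$ maps to $F'$ through the connected covering defined by $N\cap N'$. If this covering is infinite, it has no cohomology in top degree.

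For (4), let $p$ be the projection to $F'$, and choose a rational cycle $z$ with $p_*z=[F']$. The formula $p_*(p^*c\cap z)=c\cap[F']$ shows that $p^*$ is injective on $H^*(F',V)$. The two pull-backs of a class in $H^*(\Gamma,V)$ to $F*_\Gamma F'$ agree, and (4) follows.
\end{proof}

\begin{prop}\label{descent}
Let $F,F'$ be compact Kähler manifolds over $\Gamma$, and let $G$ be a quotient of $\Gamma$. Let $s:F\to S$ and $s':F'\to S'$ be holomorphic fibrations with general fibres $E$ and $E'$. Suppose that the $G$-coverings of $F$ and $F'$ come from $S$ and $S'$, and that some representation of $G$ is immersive on both $S$ and $S'$.

If $F'\preceq F$, then $\dim S'\leq\dim S$. If moreover equality holds, then $E'\preceq E$ over $\Gamma$.
\end{prop}

\begin{proof}
Put $d=\dim S$, $d'=\dim S'$ and $k=\dim E'$. The map
$$p:F*_\Gamma F'\longrightarrow W=S*_GS'$$
is a covering followed by a base change of the proper map $s\times s'$. So the stalks of $R^i=R^ip_*\RR$ are the cohomology groups of the fibres of $p$. The sheaves $R^i$ are stratified, since $s$ and $s'$ are topologically locally trivial over suitable strata.

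Let $\nu\in H^{2d'}(W,\RR)$ be the pull-back of the class of a general point of $S'$. Let $c\in H^{2k}(F*_\Gamma F',\RR)$ be the pull-back of the $k$-th power of a Kähler class on $F'$. By hypothesis $\nu\cup c\neq0$. For degree reasons $c$ lies in $H^{2k}(W,\tau_{\leq2k}Rp_*\RR)$. Hence $\nu\cup c$ is nonzero in
$$H^{2d'+2k}(W,\tau_{\leq2k}Rp_*\RR).$$
This group is filtered by subquotients of the groups $H^{2d'+j}(W,R^{2k-j})$ with $j\geq0$. Theorem \ref{vanishing} gives $2d'\leq d+d'$.

If $d=d'$, only $j=0$ contributes. So $\nu\cup\bar c\neq0$ in $H^{2d}(W,R^{2k})$, where $\bar c$ is the section of $R^{2k}$ defined by $c$. The subsheaf generated by $\bar c$ is stratified and has nonzero $H^{2d}$. By Theorem \ref{vanishing} again, it is not zero over the product of the open strata. The fibres of $p$ there are unions of components of $E*_\Gamma E'$, so $c$ is nonzero on $E*_\Gamma E'$.
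\end{proof}

By Ehresmann's theorem, the conclusion does not depend on the choice of general fibres.

\section{Semisimple representations}

\subsection{A structure result}

We use the following facts from \cite{Co,Si92}. A semisimple representation $\rho$ of the fundamental group of a compact Kähler manifold has an equivariant pluriharmonic map $u_\rho$ to $\MM$ and a Higgs field $\theta_\rho$. Up to normalization, $du_\rho(v)=\theta_\rho(v)+\theta_\rho(v)^*$. The norms of these tensors do not depend on the choice of $u_\rho$, and the form $i\tr(\theta_\rho\wedge\theta_\rho^*)$ is closed and semipositive. Semisimplicity and all these objects are compatible with holomorphic pull-back. For $|t|=1$, the Higgs field $t\theta_\rho$ with the same metric defines a semisimple representation $\rho_t$. Every holomorphic 1-form is the Higgs field of a character.

Let $X$ be compact Kähler with fundamental group $\Gamma$. We call a semisimple representation $\rho$ \emph{dominant} if for every semisimple $\tau$ there is a constant $C$ with
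$$|\theta_\tau(v)|\leq C|du_\rho(v)|\quad\text{for all }v\in TX.$$
In that case $|\theta_\rho(v)|$ and $|du_\rho(v)|$ are comparable, and $\ker\theta_\rho\subset\ker\theta_\tau$ in $TX$.

Dominant representations exist. The matrix coefficients of $\theta_\tau$ generate a coherent subsheaf of $\Omega^1_X$, and direct sums of representations give sums of subsheaves. By Noetherianity, one $\tau$ gives a subsheaf containing all the others. Then $\tau\oplus\tau_{\sqrt{-1}}$ is dominant. Dominance is preserved by adding a semisimple summand. It is also preserved by finite étale covers, as one sees by inducing representations.

A \emph{datum} consists of a subgroup $\Gamma_1\subset\Gamma$ of finite index and a representation $\sigma$ of $\Gamma_1$ with torsion free image and semisimple Zariski closure. Its \emph{group} $G$ is the image of $\Gamma_1$ in
$$\sigma(\Gamma_1)\times\bigl(H_1(\Gamma_1,\ZZ)/\text{torsion}\bigr).$$
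These notions involve only $\Gamma$.

Let $X_1\to X$ be the cover defined by $\Gamma_1$. By \cite[Théorème 1]{CCE}, there is a fibration $X_1\to P$ onto a normal projective variety which contracts exactly the connected compact subspaces on which $\sigma$ has finite image. Let
$$s:X_1\longrightarrow S$$
be the Stein factorization of $X_1\to P\times\Alb(X_1)$. It is the $\Gamma$-reduction associated with $\Gamma_1\to G$. The $G$-covering of $X_1$ is trivial on each fibre of $s$, so it comes from $S$.

Every semisimple representation of a subgroup of finite index factors, on a smaller such subgroup, through the group of a datum. Indeed, we may assume that its Zariski closure $L$ is connected and, by Selberg's lemma, that its images in $L$, $L^{\rm ad}$ and $L^{\rm ab}$ are torsion free. We then take for $\sigma$ the map to $L^{\rm ad}$, and use that $L\to L^{\rm ad}\times L^{\rm ab}$ has finite kernel. Applying this to $\sigma\oplus\tau$, we can \emph{refine} a given datum so that a given semisimple $\tau$ factors through the new group. The new space $S$ maps onto the old one.

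\begin{theo}\label{immersive}
If a dominant representation $\rho$ factors through the group of a datum, then it is immersive on $S$.
\end{theo}

Call a holomorphic map $Z\to X_1$ from a compact Kähler manifold \emph{defective} if the generic rank of $v\mapsto\theta_\rho(v)$ on $TZ$ is less than $\dim s(Z)$. Since $\rho$ comes from $S$, this depends only on $s(Z)$.

It suffices to show that there are no defective maps. Indeed, let $T$ be a Kähler desingularization of a subvariety of $S$, and choose $Z\to X_1$ with a compatible surjection $Z\to T$. The image of $\pi_1(Z)$ has finite index in $\pi_1(T)$, so $\rho$ is semisimple on $T$. The comparison between $|\theta_\rho|$ and $|du_\rho|$ descends from $Z$ to $T$. If $Z$ is not defective, we can take for $\varpi$ a multiple of $i\tr(\theta_\rho\wedge\theta_\rho^*)$.

\subsection{The case of nilpotent Higgs fields}

The next lemma is a relative form of the counting argument of Esnault and Groechenig \cite{EG}, combined with a construction of de Jong and Esnault \cite{dJE}.

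\begin{lem}\label{integral}
Let $f:T\to Y$ be a morphism of projective manifolds. Suppose that, in each rank, the semisimple local systems on $Y$ have only finitely many pull-backs to $T$ up to isomorphism. Then the traces of these pull-backs are algebraic integers.
\end{lem}

\begin{proof}
We may restrict to irreducible local systems of a fixed rank $r$. The identity component of the character group of $\pi_1(Y)$ pulls back trivially. After twisting, we may therefore assume that the determinant has order dividing $\delta=|H_1(Y,\ZZ)_{\rm tors}|$.

Let $\mathcal R$ be the set of trace functions of the pull-backs of these local systems, and let $k=|\mathcal R|$. This set is stable under $\operatorname{Aut}(\CC)$, so its elements take algebraic values. We may compute it with coefficients in any field $\overline\QQ_{\ell'}\simeq\CC$. It is enough to find, for each prime $\ell'$, $k$ distinct elements of $\mathcal R$ with values in $\overline\ZZ_{\ell'}$.

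Consider the reduced moduli scheme of these local systems, over a ring of integers large enough for the components of its generic fibre to be geometrically irreducible. The map to $\mathcal R$ is constant on each of these components. We use the following result of \cite[\S2.2]{dJE}, which rests on de Jong's conjecture as proved by Gaitsgory. Let $z$ be a closed point of residue characteristic $\ell\geq3$ at which this scheme is smooth over $\ZZ$. Spread out $Y$, and take a reduction $Y_{\mathbb F_q}$ of large enough characteristic $p$. Then, after enlarging $\mathbb F_q$, the point $z$ lifts to a $\overline\ZZ_\ell$-point which comes, through the specialization map, from a lisse sheaf on $Y_{\mathbb F_q}$ with determinant of finite order.

We spread out $f$ as well. Above one large prime of the ring of integers, we choose such a point $z$ on each component, lying on no other component. This gives geometrically irreducible lisse sheaves $V_1,\dots,V_k$ on a single reduction $Y_{\mathbb F_q}$, whose pull-backs to $T_{\overline{\mathbb F}_q}$ are pairwise nonisomorphic. They are pure of weight zero. For each $\ell'\neq p$ they have $\ell'$-adic companions $V'_1,\dots,V'_k$, with the same Frobenius polynomials under a fixed isomorphism $\overline\QQ_\ell\simeq\overline\QQ_{\ell'}$ \cite{La,Dr}.

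Let $V$ and $V^\circ$ be lisse sheaves, pure of weight zero, on a smooth projective geometrically connected variety of dimension $b$. By \cite{De}, they are geometrically semisimple, and the dimension of their geometric $\Hom$ is the number of poles of absolute value $q^{-b}$ of the $L$-function of $V^\vee\otimes V^\circ$. Companions thus preserve this dimension. Hence they preserve geometric irreducibility, and they preserve and reflect geometric isomorphism.

So the $V_j'$ are geometrically irreducible, their geometric determinants have order dividing $\delta$, and their pull-backs to $T$ are geometrically distinct. The specialization maps of fundamental groups are surjective and compatible with $f$. We obtain $k$ distinct $\overline\ZZ_{\ell'}$-valued elements of $\mathcal R$. For $\ell'=p$, we repeat the argument in another characteristic.
\end{proof}

\begin{prop}\label{nilpotent}
If every semisimple representation of $\Gamma_1$ has nilpotent Higgs field on $Z$, then $Z$ is not defective.
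\end{prop}

\begin{proof}
The hypothesis applied to characters shows that $Z$ is contracted in $\Alb(X_1)$. So its image in $P$ has dimension $m=\dim s(Z)$.

Let $Y$ be a projective desingularization of $P$. A modification of $X_1$ fibres over $Y$, so $\pi_1(Y)$ is a quotient of $\Gamma_1$, and $\sigma$ factors through it. After replacing $Z$ by a manifold which maps onto it, we may assume that $Z$ lifts to this modification and maps onto a projective desingularization $T$ of its image in $Y$.

Every semisimple local system on $Y$ has nilpotent Higgs field on $T$. The Hitchin map is proper \cite{Si94}. So, in each rank, the character variety of $Y$ has relatively compact image in the affine character variety of $T$. This image is constructible, hence finite, and Lemma \ref{integral} applies.

There is therefore a finite sum $\tau$ of $\operatorname{Aut}(\CC)$-conjugates of $\sigma$, including $\sigma$, such that $\tau|_T$ has traces in $\ZZ$. The trace form is nondegenerate on the semisimple algebra spanned by $\tau(\pi_1(T))$, so this group is discrete. The $\CC^*$-orbit of $\tau|_T$ is connected and lies in a finite set. Thus $\tau|_T$ underlies a complex variation of Hodge structure \cite{Si92}.

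The period map, defined on the covering of $T$ with group $\tau(\pi_1(T))$, is holomorphic and proper, and its differential is $\theta_\tau$. The components of its fibres are compact and $\sigma$ is trivial on them, so they are contracted in $P$. Hence $\theta_\tau$ has generic rank at least $m$ on $T$, and so on $Z$. By dominance the same holds for $\theta_\rho$.
\end{proof}

\subsection{The general case}

As in Eyssidieux's study of multivalued forms in \cite{Ey04}, we work with a counterexample of minimal dimension.

\begin{proof}[Proof of Theorem \ref{immersive}]
Suppose that defective maps exist. Among all data through which $\rho$ factors, and all defective maps $Z$, choose one with $m=\dim s(Z)$ minimal. If $m=1$, then $\theta_\rho$ vanishes on $Z$. So do all Higgs fields, which contradicts Proposition \ref{nilpotent}. Thus $m\geq2$.

For every refinement, the map $S_2\to S$ is finite. Otherwise one of its fibres contains an irreducible subvariety of positive dimension. The representation $\rho$ is trivial on it, so by dominance it is contracted in the Albanese torus. It is then finite over a projective variety and contains a curve. This curve gives a defective map with $m=1$, which is impossible. We may therefore refine the datum, and replace $Z$ by a finite cover, without changing $m$.

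Let $\tau$ be a semisimple representation of $\Gamma_1$. We shall show that $\theta_\tau$ is nilpotent on $Z$, which will contradict Proposition \ref{nilpotent}. After refining, we may assume that $\tau$ comes from $S$.

\medskip
\emph{Splitting of $\tau$.} Resolving a splitting cover of the characteristic polynomial of $\theta_\tau$, we get a compact Kähler manifold $T$, generically finite over $s(Z)$, on which the distinct eigenvalues of $\theta_\tau$ are holomorphic 1-forms $\eta_j$. Let $r_j$ be their multiplicities. Let $T\to T_0\to s(Z)$ be the Stein factorization. The space $T_0$ is normal, and $T\to T_0$ is an isomorphism outside a subset of codimension at least 2 in $T_0$.

Suppose that $\eta=\eta_i-\eta_j$, with $i\neq j$, vanishes along a prime divisor $D\subset T_0$. By minimality, $\theta_\rho$ is injective on the tangent space of $D$ at a general point. Its rank on $T$ is at most $m-1$ everywhere. Near that point, its kernel is therefore spanned by a holomorphic vector field $\xi$ transverse to $D$. Dominance gives $\eta(\xi)=0$. As $\eta$ is closed, it is invariant under the flow of $\xi$, so it vanishes on an open set. This is absurd.

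Hence the $\eta_j$ are pointwise distinct on an open set $U\subset T_0$ whose complement is analytic of codimension at least 2, and over which $T\to T_0$ is an isomorphism. On $U$, the projectors $p_j$ onto the generalized eigenspaces are holomorphic and commute with $\theta_\tau$. The curvature equation of a harmonic bundle gives
$$\partial\bar\partial|p_j|^2(v,\bar v)=|\nabla_vp_j|^2+\bigl|[\theta_\tau(v)^*,p_j]\bigr|^2,$$
where $\nabla$ is the Chern connection. The plurisubharmonic function $|p_j|^2$ extends to the compact normal space $T_0$ \cite{GR}, so it is constant. Thus $p_j$ is flat. Since $\pi_1(U)\to\pi_1(T)$ is onto, $p_j$ defines a direct summand of $\tau|_T$. The determinant of this summand has Higgs field $r_j\eta_j$.

\medskip
\emph{Vanishing of the $\eta_j$.} We may assume that $Z$ maps onto $T$. Let $\mathcal C$ be the set of characters of $\pi_1(Z)$ which occur as a subrepresentation of the pull-back of a representation of $\Gamma_1$. Such a character is a summand of the pull-back of the semisimplification. So $\mathcal C$ is a group, it is stable under $\chi\mapsto\chi_t$ for $|t|=1$, and the Higgs fields of its elements vanish on $\ker\theta_\rho$. It contains the determinants constructed above.

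By Chevalley's theorem, $\mathcal C$ is a countable union of irreducible constructible sets $C$. The sets $CC^{-1}$ generate an algebraic subtorus $\mathbb T\subset\mathcal C$ of countable index. The subspace $A=\log|\mathbb T|$ of $H^1(Z,\RR)$ is defined over $\QQ$.

Up to a fixed constant, $\log|\chi_t|$ is the class of $\operatorname{Re}(t\theta_\chi)$. For $\chi\in\mathcal C$, this depends $\RR$-linearly on $t$ and takes countably many values modulo $A$ on the unit circle. So it lies in $A$. The Higgs fields of the elements of $\mathcal C$ therefore form a complex vector space whose real parts fill $A$. They are the pull-backs of the invariant forms under a holomorphic map $a$ from $Z$ to a quotient torus of $\Alb(Z)$.

Suppose that $a$ is not constant. Let $Z_1$ be the component of a fibre of $a$ through a general point $z$. At $z$ we have
$$\ker ds\subsetneq\ker\theta_\rho\subset T_zZ_1\subsetneq T_zZ.$$
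So $Z_1$ is defective and $\dim s(Z_1)<m$, against minimality. Hence $a$ is constant, and all the $\eta_j$ vanish.
\end{proof}

\section{The fibres of the $\Gamma$-reduction}

\subsection{Abelian quotients}

Let $K$ be a normal subgroup of $\Gamma=\pi_1(X)$, let $F$ be a general fibre of $\gamma_K$, and let $N$ be the image of $\pi_1(F)$ in $\Gamma$. The group $N$ is finitely generated and normal. The next lemma provides an Albanese map relative to $N$. Such maps are used for linear quotients in \cite{CCE}.

\begin{lem}\label{hodge}
Let $N_0\subset N$ have finite index and be normal in $\Gamma$, and let $F_0\to F$ be the corresponding cover. Then $H^1(N_0,\RR)$ is a Hodge substructure of $H^1(F_0,\RR)$.
\end{lem}

\begin{proof}
After modifications, $\gamma_K$ is a holomorphic map $X\to B$, smooth over a Zariski open set with preimage $X^\circ$. Let $\hat X\to X$ be the Galois covering with fundamental group $N_0$, and let $\hat X^\circ$ be the preimage of $X^\circ$. The components of the preimages of the smooth fibres are the fibres of a proper submersion $f:\hat X^\circ\to\hat B$, and $F_0$ is one of them.

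The first cohomology groups of these fibres form a local system on $\hat X^\circ$ which is equivariant under $\Gamma/N_0$. It descends to a polarized real variation of Hodge structure on $X^\circ$, with an integral lattice. Let $I\subset H^1(F_0,\RR)$ be the space of invariants of the normal subgroup $\pi_1(\hat X^\circ)$. The monodromy is semisimple \cite{Sch}, so $I$ is a sum of isotypic components. By the theorem of the fixed part \cite{Sch}, the algebra of flat endomorphisms carries a Hodge structure. Its central idempotents have type $(0,0)$, so $I$ is a Hodge substructure.

Clearly $H^1(N_0,\RR)=H^1(\hat X,\RR)\subset I$. Conversely, take $a\in I$. Let $\omega$ be a Kähler form on $X$ and put $k=\dim F$. The Leray spectral sequence of $f$ degenerates. So there is a unique class $\alpha\in H^1(\hat X^\circ,\RR)$ which restricts to $a$ and satisfies $f_*(\alpha\wedge\omega^k)=0$. To extend $\alpha$ to $\hat X$, we must show that it vanishes on the boundary of each small holomorphic disc $\Delta\subset\hat X$ which leaves $\hat X^\circ$ only at its centre.

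Resolve the main component of $X\times_B\Delta$. The resulting family over $\Delta$ has a section. Its fundamental group is therefore generated by that of a smooth fibre, and maps into $N$. Its finite cover $\mathcal X$ defined by $N_0$ is a proper Kähler family over $\Delta$ which extends the pull-back of $f$ to $\Delta^*$. After a ramified base change and a modification, we may assume that it is semistable.

By the local invariant cycle theorem \cite{Cle}, $a$ extends to a class $\alpha'\in H^1(\mathcal X,\RR)$. By Stokes' theorem, the fibre integral of $\alpha'\wedge\omega^k$ vanishes in $H^1(\Delta^*,\RR)$. So $\alpha=\alpha'$ over $\Delta^*$. Since $\alpha'$ vanishes on the boundary of the section, so does $\alpha$.
\end{proof}

\subsection{Fibres of $\Gamma$-dimension one}

Siu's theorem concerns the whole fundamental group, and we need a substitute for its quotients. We say that a group has property $(*)$ if none of its subgroups of finite index maps onto $\ZZ$. We begin with a form of Gromov's fibration theorem \cite{Gr}.

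\begin{lem}\label{L2}
Let $\hat F\to F$ be an infinite connected Galois covering of a compact Kähler manifold. If $\hat F$ has a nonzero $L^2$ harmonic 1-form, then it has a proper fibration onto a Riemann surface.
\end{lem}

\begin{proof}
We may assume $k=\dim F\geq2$. The space of $L^2$ holomorphic 1-forms is nonzero. It has infinite dimension, because the Galois group is infinite. Take two independent forms $\alpha$ and $\beta$ in it. They are closed and bounded, so $\zeta=i\alpha\wedge\bar\alpha+i\beta\wedge\bar\beta$ is closed and $L^2$.

The harmonic part $\zeta_0$ of $\zeta$ is primitive, since its trace is an $L^2$ harmonic function and the volume is infinite. Hence
$$0\leq\int\zeta^2\wedge\omega^{k-2}=\int\zeta_0^2\wedge\omega^{k-2}\leq0,$$
and $\alpha\wedge\beta=0$. By the $L^2$ Castelnuovo--de Franchis theorem \cite{NR}, two such forms on a complete Kähler manifold of bounded geometry come from a proper fibration onto a Riemann surface.
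\end{proof}

\begin{prop}\label{curve}
Let $F$ and $F'$ be compact Kähler manifolds, with surjections $\mu$ and $\mu'$ from their fundamental groups onto a group $N$ with property $(*)$. If $F'\preceq F$ over $N$ and $\gd(F,\mu)=1$, then $\gd(F',\mu')=1$.
\end{prop}

\begin{proof}
The reduction associated with $\mu$ is a fibration $F\to C$ onto a curve. Let $Q$ be the quotient of $N$ by the finite image of the fundamental group of its general fibre. The group $Q$ is infinite and has property $(*)$. It is a quotient $\Pi/R$ of the orbifold fundamental group $\Pi$ of $C$. So it acts properly and cocompactly on a noncompact Riemann surface $\hat C$, and
$$M=H_1(R,\QQ)=H_1(\hat C,\QQ).$$

Let $\hat F'$ be the $Q$-covering of $F'$. By Lemma \ref{L2}, it suffices to find a nonzero $L^2$ harmonic 1-form on $\hat F'$. Suppose that there is none. Then $Q$ cannot have infinitely many ends, since its first $L^2$ Betti number would be positive. By $(*)$ it does not have two ends. So $Q$ and $\hat C$ have one end, and the pairing between $M$ and $H^1_c(\hat C,\QQ)$ is nondegenerate.

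For every $\QQ Q$-module $V$ there is an exact sequence
\begin{equation}\label{five}
H^1(\Pi,V)\longrightarrow\Hom_Q(M,V)\xrightarrow{\ \phi\mapsto\phi_*e\ }H^2(Q,V)\longrightarrow H^2(\Pi,V),
\end{equation}
where $e\in H^2(Q,M)$ is the extension class. There is a similar sequence for $\pi_1(F')$, with $M'=H_1(\hat F',\QQ)$ and a class $e'$. The class $e$ vanishes on $F$, hence on $F'$ by Lemma \ref{formal}(4). So $e=\phi_*e'$ for some $\phi\in\Hom_Q(M',M)$.

Take a class in $H^1_c(\hat C,\QQ)=H^1(\Pi,\QQ Q)$, with period map $b:M\to\QQ Q$. Then $(b\phi)_*e'=b_*e=0$. So $b\phi$ is the period map of a class in $H^1(F',\QQ Q)=H^1_c(\hat F',\QQ)$. A compactly supported form representing this class has zero harmonic part, hence zero periods. Thus $b\phi=0$ for every $b$. It follows that $\phi=0$ and $e=0$.

By \eqref{five}, the identity of $M$ now extends to a cocycle on $\Pi$. So $M$ is a finitely generated module, and $Q$ is of type $FP_2$ over $\QQ$. The same sequence and Poincaré duality for $\Pi$ give an injection into the coinvariants,
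$$H^2(Q,V)\hookrightarrow H^2(\Pi,V)=V_Q,$$
for every $V$.

Embed $V$ in a coinduced module $I$. By Shapiro's lemma $I_Q=H^2(\Pi,I)=0$, because $\hat C$ is not compact. Hence $(I/V)_Q=0$, and $H^3(Q,V)=H^2(Q,I/V)=0$. So $Q$ is of type $FP$ over $\QQ$, of dimension at most 2. It has one end, so $H^2(Q,\QQ Q)\neq0$. This space injects into $(\QQ Q)_Q=\QQ$ and therefore has dimension one.

By Bowditch's theorem \cite{Bo}, a group of type $FP_2$ over $\QQ$ with $\dim H^2(Q,\QQ Q)=1$ is virtually the fundamental group of a closed aspherical surface. This contradicts $(*)$.
\end{proof}

\subsection{Invariance of the $\Gamma$-dimension}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a semisimple representation $\rho$ of $\Gamma$ which contains the semisimplification of $\lambda$ and is dominant for both $X$ and $X'$. Passing to corresponding finite étale covers, we may assume that $\rho$ factors through the group $\Gamma/K_0$ of a datum with $\Gamma_1=\Gamma$.

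Call a subgroup $K\subset K_0$, normal in $\Gamma$, \emph{admissible} if $\gd(X,K)=\gd(X',K)$ and the general fibres of the two maps $\gamma_K$ are linked over $\Gamma$. The manifolds $X$ and $X'$ are linked. By Theorem \ref{immersive} and Proposition \ref{descent}, applied in both directions, $K_0$ is admissible.

Choose an admissible $K$ with $d=\gd(X,K)$ maximal. Let $F\subset X$ and $F'\subset X'$ be very general fibres, and let $N,N'\subset\Gamma$ be the images of their fundamental groups. By Lemma \ref{formal}(3), $N\cap N'$ has finite index in both $N$ and $N'$.

\medskip
\emph{The group $N$ has property $(*)$.} Suppose not. As $N$ is finitely generated, it has a characteristic subgroup of finite index $N_0\subset N'\cap K$ such that $G=H_1(N_0,\ZZ)/\text{torsion}$ is nonzero. The kernel $K_1$ of $N_0\to G$ is normal in $\Gamma$.

Let $F_0$ and $F_0'$ be the finite covers defined by $N_0$. By Lemma \ref{hodge}, the surjections of their fundamental groups onto $G$ are induced by holomorphic maps $a$ and $a'$ to $(G\otimes\RR)/G$, for two complex structures on this torus. Write $G=\ZZ^r$. The representation
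$$(g_1,\dots,g_r)\longmapsto\operatorname{diag}(e^{g_1},\dots,e^{g_r})$$
is immersive on the bases of the Stein factorizations of $a$ and $a'$. Indeed, the pluriharmonic map is the lift to $G\otimes\RR$, and for $\varpi$ we take the pull-back of a flat Kähler form. This remains true after any automorphism of $G$. By Lemma \ref{formal}(1) and (2), we may therefore apply Proposition \ref{descent} over $N_0$ in both directions. We find that $\dim a(F_0)=\dim a'(F_0')>0$, and that the components of the general fibres of $a$ and $a'$ are linked over $\Gamma$.

The fibre of $\gamma_{K_1}$ through a very general point of $F$ is contained in $F$, and its lifts to $F_0$ are contracted by $a$. Conversely, the components of the fibres of $a$ have trivial image in $\Gamma/K_1$, and the Galois group of $F_0\to F$ permutes them. So the general ones are finite étale covers of fibres of $\gamma_{K_1}$. The same holds on $X'$. Thus $K_1$ is admissible and $\gd(X,K_1)=d+\dim a(F_0)>d$, a contradiction.

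\medskip
\emph{Conclusion.} The group $N\cap K$ has finite index in $N$, and $\lambda$ is unipotent on it. A nontrivial finitely generated unipotent group maps onto $\ZZ$. So $(*)$ shows that $\lambda(N)$ is finite, and therefore
$$d\geq\gd(X,\lambda).$$

Write $\gd(X)=d+e$ and $\gd(X')=d+e'$. The numbers $e$ and $e'$ are the $\Gamma$-dimensions of $F$ and $F'$ relative to $\pi_1(F)\to N$ and $\pi_1(F')\to N'$. The group $N$ is finite if and only if $N'$ is, so $e=0$ if and only if $e'=0$. By Lemma \ref{formal}, Proposition \ref{curve} applies in both directions to the covers defined by $N\cap N'$. So $e=1$ if and only if $e'=1$.

Suppose that $\gd(X)\neq\gd(X')$. Then $e$ and $e'$ are both at least 2, and one of them is at least 3. Hence $\gd(X)\geq\gd(X,\lambda)+2$ and $\dim X=\dim X'\geq\gd(X,\lambda)+3$. Moreover $N\cap\ker\lambda$ is infinite and finitely generated, and has property $(*)$. So all three hypotheses of the theorem fail.

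The assertion on families follows from Ehresmann's theorem.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{linear} and \ref{three}]
An infinite finitely generated virtually solvable group has a subgroup of finite index which maps onto $\ZZ$. So Corollary \ref{linear} follows from case (3).

A representation with infinite image has $\gd(X,\lambda)\geq1$, so the first assertion of Corollary \ref{three} follows from case (2). For the second, suppose that two homotopy equivalent threefolds have different $\Gamma$-dimensions. By case (1) with $\lambda$ trivial, these are 2 and 3. By the structure theorem of Campana and Zhang \cite{CZ} (see \cite[\S2.1]{Cl10}), a compact Kähler threefold with $\gd=3$ which is not of general type has a finite étale cover with $b_1>0$. Inducing a character of infinite order gives a representation with infinite image, which contradicts the first assertion.
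\end{proof}

\begin{rem}
The admissibility of $K_0$ gives a statement with no hypothesis on $\Gamma$. The group $\Gamma/K_0$ has a faithful semisimple representation. So the maximum of $\gd(X,\lambda)$ over all semisimple $\lambda$ is a homotopy invariant of every compact Kähler manifold.
\end{rem}

\begin{rem}
Apart from the equality $\dim X=\dim X'$ in case (2), we used only that $X$ and $X'$ are linked. This property passes to modifications, because a proper map of degree one between oriented manifolds is injective on cohomology. Theorem \ref{main} and its corollaries therefore hold for all compact manifolds bimeromorphic to Kähler manifolds.
\end{rem}

\end{document}
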